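\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Finite chains of ideals and $F$-jumping coefficients]
{On finite chains of ideals and $F$-jumping coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From one elementary finiteness criterion for chains of ideals we deduce that in a regular local ring of prime characteristic, excellent or not, $F$-jumping coefficients are rational and do not accumulate.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a fixed prime and a ring is a commutative Noetherian $\mathbb F_p$-algebra.

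The generalized test ideals $\tau(\fa^c)$ of Hara and Yoshida \cite{HY} shrink as the real parameter $c$ grows, and the values of $c$ at which they drop are called $F$-jumping coefficients. Blickle, Musta\c{t}\u{a} and Smith proved that these form a discrete set of rational numbers, first for any ideal of a regular ring essentially of finite type over an $F$-finite field \cite{BMS1}, and then for a principal ideal of any $F$-finite regular ring \cite{BMS2}. Katzman, Lyubeznik and Zhang proved the same for a principal ideal of an excellent regular local ring \cite[6.5]{KLZ}. Later papers treat singular $F$-finite rings \cite{BSTZ} and non-principal ideals in them \cite{ST}.

In a polynomial ring, a bound on the degrees of generators shows directly that a bounded range of $c$ yields only finitely many test ideals \cite{BMS1}. That method depends on a finite type hypothesis; see \cite[2.11, 2.12]{Ta} for a recent instance. The proofs known to us that cover power series rings of all dimensions have two stages. The first excludes rational accumulation points. It uses the finite length of certain $D$-modules in \cite{BMS2}, and Matlis duality together with the Hartshorne--Speiser--Lyubeznik theorem in \cite{KLZ}. It can be shortened by using Gabber's lemma that the iterated images of a $p^{-e}$-linear map stabilize (\cite[13.1]{Ga}, \cite[2.14]{BB}). The second stage excludes irrational accumulation points by a separate argument, which is an induction on dimension in \cite{BMS2} and an application of Zorn's Lemma to closed sets of real numbers in \cite{KLZ}.

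Here we prove the theorem of \cite{KLZ} in one stage, with no analysis of accumulation points and none of the results just named. The test ideals of an element $g$ at the points of $\mathbb Z[1/p]\cap[0,1)$ form a chain, and they arise from the unit ideal by repeated application of $p$ maps, one for each digit in base $p$. Theorem \ref{finite} shows in half a page that any such chain is finite. A formal comparison with a power series ring (Section \ref{S:local}) replaces the use of excellence in \cite[Section 4]{KLZ}, so our main result, Theorem \ref{main}, holds in every regular local ring. Only textbook commutative algebra is assumed. A few more lines handle non-principal ideals (Section \ref{S:more}).

The closest earlier argument is Gabber's, and we borrow from it the device of propagating a containment involving a square $x^2$ and then using finite length at a minimal prime. Gabber iterates a single map. Our contribution is a form of the argument that treats all compositions of several maps at once and is about as short as the original; this is what removes the second stage. The identities of Section \ref{S:prelim} and the deduction of rationality from discreteness go back to \cite{BMS1} (see also \cite[Section 2]{KLZ}), and we include their proofs. Studying test ideals through base $p$ digits is also a familiar idea; see for example \cite{Pe}, \cite{Sa}.

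\section{Preliminaries: Frobenius roots and test ideals}
\label{S:prelim}

Let $R$ be a regular ring. As usual, $I^{[p^e]}$ is the ideal generated by $\{y^{p^e}\mid y\in I\}$, and $\fa^0=R$. The symbol $\subset$ allows equality. We use the definitions of \cite[Section 2]{KLZ}.

\begin{defi}
For an ideal $\fa$ of $R$ and a real number $c\geq0$, put
$$I_e(\fa)=\bigcap\,\{I\mid \fa\subset I^{[p^e]}\},\qquad
\tau(\fa^c)=I_e\big(\fa^{\lceil cp^e\rceil}\big)\quad\text{for } e\gg0 .$$
A number $c>0$ is an \emph{$F$-jumping coefficient} of $\fa$ if $\tau(\fa^{d})\neq\tau(\fa^c)$ for all $d\in[0,c)$. When $\fa=gR$ we write $\tau(g^c)$.
\end{defi}

In all the rings we consider, the ideals $I_e(\fa^{\lceil cp^e\rceil})$ do stabilize (Lemma \ref{tau} and Proposition \ref{local}). Since $I_e$ preserves inclusions, $\tau(\fa^c)\subset\tau(\fa^d)$ for $d\leq c$. Since $I_e(R)=R$, we have $\tau(\fa^0)=R$.

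As in \cite{KLZ}, we say that $R$ satisfies (*) if it is regular and the intersection defining $I_e(\fa)$ is always attained. In other words, for all $\fa$, $I$ and $e$,
\begin{equation}\tag{*}
\fa\subset I^{[p^e]}\iff I_e(\fa)\subset I .
\end{equation}
The Frobenius map of a regular ring is flat \cite{Ku}, so $(I^{[p^e]}:\fb^{[p^e]})=(I:\fb)^{[p^e]}$ for all ideals $I$ and $\fb$. For Theorem \ref{main} we need this only in a power series ring over a perfect field, where flatness is clear from a monomial basis.

\begin{lem}\label{roots}
If $R$ satisfies (*), then $I_e(I_f(\fa))=I_{e+f}(\fa)$ and $I_e(\fb^{[p^e]}\fa)=\fb I_e(\fa)$ for all ideals $\fa,\fb$ and all $e,f$.
\end{lem}

\begin{proof}
By (*), each side of the first equation lies in an ideal $I$ exactly when $\fa\subset I^{[p^{e+f}]}$. Each side of the second lies in $I$ exactly when $\fa\subset(I^{[p^e]}:\fb^{[p^e]})=(I:\fb)^{[p^e]}$.
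\end{proof}

\begin{lem}\label{tau}
If $R$ satisfies (*), then $\tau(\fa^c)$ is defined for all $\fa$ and all $c\geq0$, and for $g\in R$ we have
$$\tau(\fa^c)=I_1\big(\tau(\fa^{pc})\big),\qquad \tau(g^{c+1})=g\,\tau(g^c).$$
\end{lem}

\begin{proof}
Let $\fb=\fa^{\lceil cp^e\rceil}$. Lemma \ref{roots} gives $\fb=I_1(\fb^{[p]})$ and hence
$$I_e(\fb)=I_{e+1}(\fb^{[p]})\subset I_{e+1}\big(\fa^{\lceil cp^{e+1}\rceil}\big).$$
So the ideals defining $\tau(\fa^c)$ ascend, and therefore stabilize. The two formulas follow by taking $e\gg0$ in the identities
\begin{align*}
I_{e+1}\big(\fa^{\lceil cp^{e+1}\rceil}\big)&=I_1\big(I_e(\fa^{\lceil (pc)p^e\rceil})\big),\\
I_e\big(g^{p^e}g^{\lceil cp^e\rceil}\big)&=g\,I_e\big(g^{\lceil cp^e\rceil}\big),
\end{align*}
both of which are cases of Lemma \ref{roots}.
\end{proof}

\section{A sufficient condition for the finiteness of a chain of ideals}
\label{S:finite}

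In this section $R$ need not be regular. Call a map $T$ from the set of ideals of $R$ to itself \emph{contracting} if it preserves inclusions and
$$x\,T(J)\subset T(x^2J)\quad\text{for every $x\in R$ and every ideal $J$.}$$
The rest of the paper depends on the following criterion.

\begin{thm}\label{finite}
Let $\cS$ be a set of ideals of $R$ totally ordered by inclusion, and let $\cT$ be a finite set of contracting maps. Assume that every member of $\cS$ is the last term of a sequence $R=J_0,J_1,\dots,J_n$ in $\cS$ in which each $J_{i+1}$ equals $T(J_i)$ for some $T\in\cT$. Then $\cS$ is finite.
\end{thm}

\begin{proof}
Call an ideal $\fb$ \emph{admissible} if there is a finite set $\cF$ of ideals such that every $J\in\cS$ satisfies
$$\fb K\subset J\subset K\quad\text{for some }K\in\cF .$$
The zero ideal is admissible, with $\cF=\{R\}$. A sum of two admissible ideals is admissible, because $\fb K\subset J\subset K$ and $\fb'K'\subset J\subset K'$ imply $(\fb+\fb')(K\cap K')\subset J\subset K\cap K'$. As $R$ is Noetherian, there is a largest admissible ideal $\fb$. Fix a set $\cF$ for it. If $\fb=R$, then $\cS\subset\cF$ and we are done.

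Otherwise let $P$ be a prime minimal over $\fb$. For any ideal $J$, write $J^*$ for the preimage of $JR_P$ in $R$. The modules $(K/\fb K)_P$ with $K\in\cF$ have finite length over $R_P$, and $\cS$ is totally ordered. Hence only finitely many ideals $JR_P$, and so only finitely many ideals $J^*$, occur as $J$ runs through $\cS$. For any ideal $L$, the finitely generated module $L^*/L$ is killed by an element outside $P$. Multiplying finitely many such elements, we find $x\notin P$ such that
$$x\,T(J^*)^*\subset T(J^*)\quad\text{for all } J\in\cS \text{ and } T\in\cT .$$

We claim that $x^2J^*\subset J$ for all $J\in\cS$. This is true for $J=R$. If it is true for some $J\in\cS$, then it is true for $T(J)$ for each $T\in\cT$, since
$$x^2\,T(J)^*\subset x^2\,T(J^*)^*\subset x\,T(J^*)\subset T(x^2J^*)\subset T(J).$$
The claim follows by induction. It shows that $x^2R$ is admissible, with the finite set $\{J^*\mid J\in\cS\}$. Hence $x^2\in\fb\subset P$, a contradiction.
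\end{proof}

\section{Regular local rings}
\label{S:local}

We do not need to know whether a given regular local ring satisfies (*). The following comparison is enough.

\begin{prop}\label{local}
Every regular local ring $(R,\fm)$ has an extension ring $A$ which satisfies (*) and has the following property. For each ideal $\fa$ of $R$ the ideals $\tau(\fa^c)$ are defined, and each $F$-jumping coefficient of $\fa$ is an $F$-jumping coefficient of $\fa A$.
\end{prop}

\begin{proof}
By Cohen's structure theorem the completion of $R$ is a power series ring $k[[t_1,\dots,t_n]]$ over a field. Put $A=\bar k[[t_1,\dots,t_n]]$, where $\bar k$ is an algebraic closure of $k$. A local homomorphism from a regular local ring $R$ to a Cohen--Macaulay local ring $A$ is flat if $\dim A=\dim R+\dim A/\fm A$ \cite[23.1]{Ma}. So $A$ is faithfully flat over $R$, and inclusions between ideals of $R$ can be tested in $A$.

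Let $q=p^e$. Every $h\in A$ is uniquely a sum $\sum_\mu h_\mu^{\,q}\,\mu$, where $h_\mu\in A$ and $\mu$ runs through the monomials with all exponents less than $q$. If $h=\sum_j y_j^qz_j$, then $h_\mu=\sum_j y_j(z_j)_\mu$. Thus, for an ideal $I$ of $A$, we have $h\in I^{[q]}$ if and only if all $h_\mu$ lie in $I$. The smallest $I$ such that $I^{[q]}$ contains a given ideal $L$ therefore exists: it is generated by the $h_\mu$ with $h\in L$. Hence $A$ satisfies (*).

For ideals $\fb$ and $I$ of $R$ we now have
$$\fb\subset I^{[q]}\iff \fb A\subset (IA)^{[q]}\iff I_e(\fb A)\subset IA .$$
So $I_e(\fb)=\rho(I_e(\fb A))$, where $\rho(L)$ denotes the intersection of the ideals $I$ of $R$ with $L\subset IA$. The map $\rho$ does not depend on $e$. Taking $\fb=\fa^{\lceil cp^e\rceil}$ with $e\gg0$, we see that $\tau(\fa^c)$ is defined and equals $\rho\big(\tau((\fa A)^c)\big)$. In particular, $\tau(\fa^d)\neq\tau(\fa^c)$ implies $\tau((\fa A)^d)\neq\tau((\fa A)^c)$.
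\end{proof}

\section{Main results}
\label{S:main}

We first apply Theorem \ref{finite} to the unit interval.

\begin{prop}\label{unit}
If $R$ satisfies (*), then an element $g\in R$ has only finitely many $F$-jumping coefficients in $(0,1]$.
\end{prop}

\begin{proof}
For $0\leq i<p$ put $T_i(J)=I_1(g^iJ)$. These maps are contracting, because $xT_i(J)=T_i(x^pJ)\subset T_i(x^2J)$ by Lemma \ref{roots}. By Lemma \ref{tau},
$$T_i\big(\tau(g^c)\big)=\tau\big(g^{(c+i)/p}\big).$$
Let $D=\mathbb Z[1/p]\cap[0,1)$. The map $c\mapsto(c+i)/p$ sends $D$ to itself and inserts the digit $i$ at the front of the base $p$ expansion of $c$. Every element of $D$ is reached from $0$ by finitely many such steps. Since $\tau(g^0)=R$, Theorem \ref{finite} shows that the chain $\cS=\{\tau(g^d)\mid d\in D\}$ is finite.

If $c_1<\dots<c_n$ are $F$-jumping coefficients in $(0,1)$, choose $d_j\in D$ with $d_0<c_1<d_1<\dots<c_n<d_n$. Then $\tau(g^{d_0})\supsetneq\dots\supsetneq\tau(g^{d_n})$, so $n<|\cS|$.
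\end{proof}

The theorem of Katzman, Lyubeznik and Zhang is the excellent case of the next statement.

\begin{thm}\label{main}
For any element $g$ of a regular local ring $R$, each bounded interval contains only finitely many $F$-jumping coefficients of $g$, and all of them are rational.
\end{thm}

\begin{proof}
By Proposition \ref{local} we may assume that $R$ satisfies (*). Let $c$ be an $F$-jumping coefficient of $g$. By Lemma \ref{tau}, an equality $\tau(g^{pd})=\tau(g^{pc})$ with $d<c$ would give $\tau(g^d)=\tau(g^c)$ on applying $I_1$. An equality $\tau(g^{d-1})=\tau(g^{c-1})$ with $1\leq d<c$ would give the same on multiplying by $g$. Hence $pc$ is an $F$-jumping coefficient, and so is $c-1$ if $c>1$.

The second fact and Proposition \ref{unit} show that the $F$-jumping coefficients lie in finitely many classes modulo $\mathbb Z$, so a bounded interval contains only finitely many of them. By the first fact, two of the numbers $c,pc,p^2c,\dots$ lie in the same class. Thus $(p^e-p^f)c\in\mathbb Z$ for some $e>f$, and $c$ is rational.
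\end{proof}

\section{More on the finiteness criterion: arbitrary ideals}
\label{S:more}

The proof of Theorem \ref{main} is complete. We add here that the same argument works for ideals with any number of generators. For $F$-finite rings the next result is due to Schwede and Tucker \cite[Theorem B]{ST}, who reduce it to the principal case by means of a normalized blowup and Serre vanishing. The local case could also be deduced from their theorem and Proposition \ref{local}.

\begin{thm}\label{general}
Let $R$ be a regular ring which is local or satisfies (*), and let $\fa$ be any ideal of $R$. Each bounded interval contains only finitely many $F$-jumping coefficients of $\fa$, and all of them are rational.
\end{thm}

\begin{proof}
By Proposition \ref{local} we may assume (*). Let $\fa$ be generated by $m\geq1$ elements. A monomial of degree $n\geq mp^e$ in these generators has an exponent at least $p^e$, so $\fa^n=\fa^{[p^e]}\fa^{n-p^e}$. Lemma \ref{roots} then gives the well-known Skoda formula (cf.~\cite[4.1]{HT})
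\begin{equation}\label{skoda}
\tau(\fa^c)=\fa\,\tau(\fa^{c-1})\quad\text{for } c\geq m .
\end{equation}

Let $D=\mathbb Z[1/p]\cap[0,m)$ and $\cS=\{\tau(\fa^d)\mid d\in D\}$. Let $\cT$ consist of the maps $T_i(J)=I_1(\fa^iJ)$ for $0\leq i<pm$ and the constant maps with values $\tau(\fa^0),\dots,\tau(\fa^{m-1})$. All of these are contracting. If $d\in D$ is an integer, a constant map takes $R$ to $\tau(\fa^d)$. If not, let $i\geq0$ be the least integer such that $d'=pd-i<m$. Then $d'\in D$, $i<pm$, and $d'$ has a smaller denominator than $d$. By Lemma \ref{tau} and \eqref{skoda},
$$\tau(\fa^d)=I_1\big(\tau(\fa^{pd})\big)=T_i\big(\tau(\fa^{d'})\big).$$
Induction on the denominator shows that Theorem \ref{finite} applies, so $\cS$ is finite.

As in Proposition \ref{unit}, it follows that $(0,m]$ contains only finitely many $F$-jumping coefficients. By Lemma \ref{tau} and \eqref{skoda}, if $c$ is an $F$-jumping coefficient, then so is $pc$, and so is $c-1$ when $c>m$. The last paragraph of the proof of Theorem \ref{main} now applies.
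\end{proof}

\end{document}
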